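\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand\abs[1]{\lvert #1\rvert}
\newcommand\floor[1]{\lfloor #1\rfloor}
\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{PROP}[THM]{Proposition}
\newcommand\rank{\operatorname{rank}}
\newcommand\cutrk{\operatorname{cutrk}}
\newcommand\pivot{\wedge}
\newcommand\F{\mathbb F}
\newcommand\cL{\mathcal L}

\begin{document}
\title[Rank-width $k$ and tree-width $\floor{3k/2}$]{Graphs of Rank-width $k$ are Pivot-minors of Graphs of Tree-width $\floor{3k/2}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kwon and Oum showed that each graph of rank-width $k$ occurs as a pivot-minor in tree-width $2k$. We lower $2k$ to $\floor{3k/2}$ and prove that this is best possible for every $k\geq 2$. For vertex-minors, we prove that the best possible bound is $\floor{3k/2}-1$. In particular, the graphs of rank-width at most $2$ are exactly the vertex-minors of graphs of tree-width at most $2$. We also prove that, for every $k$, the graphs of linear rank-width at most $k$ are exactly the vertex-minors of graphs of path-width at most $k$, while for pivot-minors the bound $k+1$ of Kwon and Oum is best possible when $k\geq 1$.
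\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Rank-width, defined by Oum and Seymour~\cite{OS06}, plays for dense graphs the role that tree-width plays for sparse graphs. A graph of tree-width $t$ has rank-width at most $t+1$~\cite{Oum08}, and so do all its vertex-minors and pivot-minors~\cite{Oum05}. Kwon and Oum~\cite{KO14} proved a converse: a graph with $n\geq 3$ vertices and rank-width at most $k$ is a pivot-minor of a graph that has tree-width at most $2k$ and at most $(2k+1)n-6k$ vertices. For linear rank-width at most $k$ they obtained path-width at most $k+1$. These are the bounds recorded in the survey~\cite{Oum17} and in~\cite{DDJKKOP}, and we know of no later improvement.

We determine the best possible bounds for all $k$. Our main theorem says that for $k\geq 2$, an $n$-vertex graph of rank-width at most $k$ is a pivot-minor of a graph of tree-width at most $\floor{3k/2}$, and a vertex-minor of a graph of tree-width at most $\floor{3k/2}-1$. For each $k\geq 2$ we give a graph for which neither bound can be lowered. The larger graph can be chosen with at most $54n$ vertices. Thus its size does not depend on $k$, although this improves the size bound of~\cite{KO14} only for large $k$. For $k=1$, the bounds $2$ for pivot-minors and $1$ for vertex-minors from~\cite{KO14} are already best possible, as the triangle shows.

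Kwon and Oum also characterized rank-width at most $1$ and linear rank-width at most $1$ in terms of vertex-minors of trees and paths. We obtain a characterization of this kind for rank-width at most $2$, and for every value of linear rank-width. Namely, the linear rank-width of $G$ is the least path-width of a graph having $G$ as a vertex-minor. For pivot-minors, we show that their bound $k+1$ cannot be lowered. See Table~\ref{table}.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|c|c|}
\hline
Hypothesis on $G$ & $G$ is a & \cite{KO14} & Best possible\\
\hline
 & & \multicolumn{2}{c|}{tree-width of $H$}\\
rank-width $\leq k$, $k\geq 2$ & pivot-minor of $H$ & $2k$ & $\floor{3k/2}$\\
 & vertex-minor of $H$ & $2k$ & $\floor{3k/2}-1$\\
\hline
 & & \multicolumn{2}{c|}{path-width of $H$}\\
linear rank-width $\leq k$, $k\geq 1$ & pivot-minor of $H$ & $k+1$ & $k+1$\\
 & vertex-minor of $H$ & $k+1$ & $k$\\
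\hline
\end{tabular}
\medskip
\caption{The earlier bounds and the exact values.}\label{table}
\end{table}

The proof begins with a form of the rank-expansion of Kwon and Oum, which cuts a graph into pieces, each with three parts of size at most $k$. The new step replaces each piece by an equivalent one in which the three parts are separated by at most $\floor{3k/2}+1$ vertices. The size of this separator is controlled by a subspace on which three quadratic forms vanish, and the same invariant gives the lower bounds.

Several ideas come from other work. Our linear algebra is that of Bouchet's isotropic systems~\cite{Bouchet88}. The factor $3/2$ is familiar from the comparison of tree-width with branch-width by Robertson and Seymour~\cite{RS91}. Our treatment of the pieces was suggested by the theorem of Bravyi, Fattal and Gottesman~\cite{BFG06} that a tripartite stabilizer state splits into Bell pairs, GHZ states and one-qubit states. The bound on $\tau$ in Proposition~\ref{prop:half} can also be deduced from that theorem, whose equivalence corresponds to vertex-minors and not to pivot-minors. Our invariants resemble the Schmidt measure of graph states~\cite{HEB04}. Finally, Theorem~\ref{thm:lrw} is close in spirit to the result of Li, Economou and Barnes~\cite{LEB22} that the cut-ranks along an ordering determine the number of emitters needed to generate a graph state. The proofs use none of these results on quantum states.

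Section~\ref{sec:prelim} contains the definitions and two lemmas of linear algebra. We prove the upper bounds on tree-width in Section~\ref{sec:upper} and the lower bounds in Section~\ref{sec:lower}. The two characterizations are in Section~\ref{sec:char}.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple. A \emph{looped graph} may in addition have one loop at each vertex. Vectors and matrices are over $\F_2$ unless another field is named. We write $A(G)$ for the adjacency matrix of a looped graph $G$, where a loop gives a $1$ on the diagonal. For a matrix $M$, the submatrix with rows $X$ and columns $Y$ is $M[X,Y]$, and $M[X]=M[X,X]$. A \emph{tripartition} of a set is an ordered partition into three parts, which may be empty.

\subsection*{Vertex-minors and pivot-minors.}
\emph{Local complementation} at a vertex $v$ of a graph $G$ complements the subgraph induced on the neighbors of $v$; the result is $G*v$. \emph{Pivoting} an edge $uv$ gives $G\pivot uv=G*u*v*u$. With $A=A(G)$, $X=\{u,v\}$ and $Y=V(G)\setminus X$, it is well known (see~\cite{Oum05,KO14}) that
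\begin{equation}\label{eq:pivot}
A(G\pivot uv)=\begin{pmatrix}
A[X]^{-1} & A[X]^{-1}A[X,Y]\\
A[Y,X]A[X]^{-1} & A[Y]+A[Y,X]A[X]^{-1}A[X,Y]
\end{pmatrix}.
\end{equation}
The \emph{vertex-minors} of $G$ are the graphs reached from $G$ by local complementations and vertex deletions. The \emph{pivot-minors} are those reached by pivots and vertex deletions.

\subsection*{Rank-width and linear rank-width.}
The \emph{cut-rank} of $X\subseteq V(G)$ is $\cutrk_G(X)=\rank A(G)[X,V(G)\setminus X]$. A tree is \emph{subcubic} if all its degrees are $1$ or $3$. Its vertices of degree $3$, and the edges joining two of them, are called \emph{inner}. A \emph{rank-decomposition} of $G$ is a subcubic tree whose leaves are identified with the vertices of $G$. Each of its edges \emph{displays} a partition of $V(G)$ into two \emph{sides}, and each inner vertex displays a tripartition. The \emph{rank-width} of $G$ is the least $k$ such that in some rank-decomposition all sides have cut-rank at most $k$; it is $0$ if $\abs{V(G)}\leq 1$. The \emph{linear rank-width} is the least $k$ such that in some ordering of $V(G)$ all initial segments have cut-rank at most $k$.

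\subsection*{Tree-width and path-width.}
A \emph{tree-decomposition} of a looped graph assigns a set of vertices, called a \emph{bag}, to each node of a tree, so that the ends of each edge lie in a common bag and the nodes whose bags contain a given vertex form a nonempty subtree. Its \emph{width} is the largest size of a bag minus one, and the least possible width is the \emph{tree-width}. Requiring the tree to be a path gives \emph{path-decompositions} and \emph{path-width}. A \emph{$(P,P')$-decomposition} is a path-decomposition with first bag $P$ and last bag $P'$.

Suppose that $P'$ is obtained from $P$ by replacing some vertices by distinct partners outside $P$, and that each edge of a looped graph on $P\cup P'$ lies in $P$, lies in $P'$, or joins a vertex to its partner. Inserting a partner and then removing the vertex it replaces, one pair at a time, gives a $(P,P')$-decomposition of width at most $\abs P$. We call it a \emph{matching decomposition}.

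\subsection*{Isotropic subspaces.}
For a finite set $V$, let $K^V=\F_2^V\times\F_2^V$. For $X\subseteq V$ and $w=(x,y)$, $w'=(x',y')$ in $K^V$, let
\[
q_X(w)=\sum_{v\in X}x_vy_v,\qquad
\beta_X(w,w')=\sum_{v\in X}(x_vy'_v+x'_vy_v).
\]
Then $\beta_X$ is the polar form of $q_X$, that is, $\beta_X(w,w')=q_X(w+w')+q_X(w)+q_X(w')$. The form $\beta_V$ is nondegenerate, and $\perp$ refers to it. A subspace $I$ is \emph{isotropic} if $I\subseteq I^\perp$, and \emph{singular} if $q_V$ vanishes on it. Singular subspaces are isotropic. For $J\subseteq V$, let $I^J$ be obtained from $I$ by exchanging the coordinates $x_v$ and $y_v$ for all $v\in J$. This exchange preserves every $q_X$ and $\beta_X$.

For a symmetric $V\times V$ matrix $D$, let $\cL(D)=\{(x,Dx):x\in\F_2^V\}$. Then $\cL(D)^\perp=\cL(D)$, and $\cL(D)$ is singular if and only if $D$ has zero diagonal. We write $\cL(G)$ for $\cL(A(G))$. The next two lemmas are standard in substance.

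\begin{LEM}\label{lem:graphic}
For every isotropic subspace $I$ of $K^V$, there are $J\subseteq V$ and a symmetric matrix $D$ with $I^J\subseteq\cL(D)$. If $I$ is singular, then $D$ can be chosen with zero diagonal.
\end{LEM}

\begin{proof}
Choose $J$ to maximize the dimension of $W=\{x:(x,y)\in I^J\}$. Replacing $I$ by $I^J$, we may assume that $J=\emptyset$. Suppose that $(0,a)\in I$ and $a_v=1$. Then $a\cdot x=0$ for all $x\in W$. So, as a linear function on $I$, the coordinate $x_v$ lies in the span of the $x_u$ with $u\neq v$. The coordinate $y_v$ does not, as it is nonzero at $(0,a)$. Exchanging $x_v$ and $y_v$ therefore increases $\dim W$, a contradiction.

Hence $I=\{(x,\phi(x)):x\in W\}$ for a linear map $\phi$. Let $W'$ be a complement of $W$ in $\F_2^V$, and let $D$ be the matrix of the bilinear form
\[
(x+z,\,x'+z')\mapsto x\cdot\phi(x')+z\cdot\phi(x')+z'\cdot\phi(x)\qquad(x,x'\in W,\ z,z'\in W').
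\]
This form is symmetric since $I$ is isotropic, and it is alternating if $I$ is singular. Moreover $Dx'=\phi(x')$ for $x'\in W$.
\end{proof}

\begin{LEM}\label{lem:rep}
Let $\cL=\cL^\perp$ be a subspace of $K^V$ and let $D$ be a symmetric $V\times V$ matrix. Let $B$ be a $V\times S$ matrix whose columns form a basis of $\{y+Dx:(x,y)\in\cL\}$. Then there is a symmetric $S\times S$ matrix $C$ such that
\[
\cL=\{(x,Dx+Bz): x\in\F_2^V,\ z\in\F_2^S,\ B^{\mathsf T}x+Cz=0\}.
\]
If $\cL$ is singular and $D$ has zero diagonal, then $C$ has zero diagonal.
\end{LEM}

\begin{proof}
The map $(x,y)\mapsto(x,y+Dx)$ preserves $\beta_V$, and it preserves $q_V$ if $D$ has zero diagonal. So we may assume that $D=0$. For each column $y^s$ of $B$ choose $x^s$ with $(x^s,y^s)\in\cL$, and let $C_{s,s'}=x^s\cdot y^{s'}$. Then $C$ is symmetric, and its diagonal is zero if $\cL$ is singular. Each vector of $\cL$ has the form $(x,Bz)$, and its orthogonality to all $(x^s,y^s)$ says that $B^{\mathsf T}x+Cz=0$. Thus $\cL$ is contained in the right side. Since $B$ has rank $\abs S$, the right side has dimension $\abs V=\dim\cL$.
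\end{proof}

\section{Expansions of small tree-width}\label{sec:upper}

This section proves the following two theorems.

\begin{THM}\label{thm:main1}
Let $k\geq 2$ and let $G$ be a graph of rank-width at most $k$. Then $G$ is a pivot-minor of a graph $H$ of tree-width at most $\floor{3k/2}$ with $\abs{V(H)}\leq 54\abs{V(G)}$.
\end{THM}

\begin{THM}\label{thm:main2}
Let $k\geq 2$ and let $G$ be a graph of rank-width at most $k$. Then $G$ is a vertex-minor of a graph $H$ of tree-width at most $\floor{3k/2}-1$ with $\abs{V(H)}\leq 54\abs{V(G)}$.
\end{THM}

\subsection{A graph is recovered from its expansions.}
A looped graph $H$ is an \emph{expansion} of a looped graph $G$ on a set $V$ if $V\subseteq V(H)$ and
\[
\cL(G)=\{(x|_V,y|_V):(x,y)\in\cL(H),\ y_v=0\text{ for all }v\in V(H)\setminus V\}.
\]
The vertices outside $V$ are \emph{new}, and $(A(H)x)_v=0$ is \emph{the equation at} the new vertex $v$.

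We use two properties freely. First, an expansion of an expansion of $G$ is an expansion of $G$. Second, if we replace an induced subgraph $G[X]$ by an expansion $F$ of it, using fresh new vertices and keeping all edges of $G$ with an end outside $X$, then we obtain an expansion of $G$. Indeed, the equations at the new vertices are those of $F$, and the edges that are kept contribute the same terms to $y$ before and after the replacement.

\begin{LEM}\label{lem:minor}
Let $H$ be an expansion of a graph $G$. Then $G$ is a vertex-minor of the graph obtained from $H$ by removing all loops. If $H$ has no loops, then $G$ is a pivot-minor of $H$.
\end{LEM}

\begin{proof}
Let $A=A(H)$, let $V=V(G)$, and let $W$ be the set of new vertices. We use induction on $\abs W$. Suppose that $X\subseteq W$ and $A[X]$ is nonsingular, and let $Y=V(H)\setminus X$. Solving the equations at $X$ for $x|_X$ shows that the looped graph $H'$ with adjacency matrix $A[Y]+A[Y,X]A[X]^{-1}A[X,Y]$ is an expansion of $G$.

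If some $v\in W$ has a loop, take $X=\{v\}$. Apart from loops, $H'$ arises from $H$ by local complementation at $v$ and deletion of $v$. If $W$ has no loop but contains an edge $uv$, take $X=\{u,v\}$. By~\eqref{eq:pivot}, apart from loops, $H'$ arises by pivoting $uv$ and deleting $u$ and $v$, and the diagonal entries in $Y$ do not change. In both cases the induction hypothesis applies.

Otherwise $A[W]=0$, and the equations at $W$ read $A[W,V]\,x|_V=0$. Every vector of $\F_2^V$ must satisfy them, so $A[W,V]=0$ and $G=H[V]$.
\end{proof}

Our basic expansion comes from Gaussian elimination. Let $P,P'$ be disjoint sets of vertices of a looped graph $G$, and let $M_1=A(G)[P,P']$ have rank $r$. For $j=1,\ldots,r$, choose a nonzero entry of $M_j$, in position $(p_j,p'_j)$. Let $a_j$ be its column and $b_j^{\mathsf T}$ its row, and let $M_{j+1}=M_j+a_jb_j^{\mathsf T}$. Each step lowers the rank by one, clears row $p_j$ and column $p'_j$, and leaves zero rows and columns zero. Thus $M_1=\sum_{j}a_jb_j^{\mathsf T}$, the vector $a_j$ vanishes at $p_1,\ldots,p_{j-1}$, and $b_j$ vanishes at $p'_1,\ldots,p'_{j-1}$.

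To \emph{split} $(P,P')$, delete all edges between $P$ and $P'$, and add new sets $U=\{u_1,\ldots,u_r\}$ and $U'=\{u'_1,\ldots,u'_r\}$. Join $u_j$ to $u'_j$ and to the support of $a_j$, and join $u'_j$ to the support of $b_j$.

\begin{LEM}\label{lem:split}
Splitting $(P,P')$ gives an expansion $G'$ of $G$, and $G'[P\cup U\cup U'\cup P']$ has a $(P,P')$-decomposition of width at most $\max(\abs P,\abs{P'})$.
\end{LEM}

\begin{proof}
The equations at $u_j$ and $u'_j$ are $x_{u'_j}=a_j\cdot x|_P$ and $x_{u_j}=b_j\cdot x|_{P'}$. So the new edges contribute $M_1x|_{P'}$ to $y|_P$ and $M_1^{\mathsf T}x|_P$ to $y|_{P'}$, as the deleted edges did.

Start with the bag $P$. For $j=1,\ldots,r$, insert $u_j$ and then remove $p_j$. All neighbors of $u_j$ in $P$ are present when $u_j$ is inserted. Removing the rest of $P$ completes a $(P,U)$-decomposition of $G'[P\cup U]$ of width at most $\abs P$. Follow it by a matching decomposition from $U$ to $U'$, and by the reverse of the analogous $(P',U')$-decomposition.
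\end{proof}

\subsection{Cutting a graph into pieces with three parts.}
A \emph{$k$-layout} of a graph $G$ is a subcubic tree $T$ with at least three leaves, together with a partition of $V(G)$ into possibly empty sets $V_\ell$ of size at most $k$ indexed by the leaves, such that the sides of every edge of $T$ have cut-rank at most $k$. For $k\geq 1$, a graph of rank-width at most $k$ with at least three vertices has a $k$-layout. The next lemma is needed only for the bound on $\abs{V(H)}$.

\begin{LEM}\label{lem:few}
If a $k$-layout of an $n$-vertex graph has the least possible number $m$ of leaves, then $m=3$ or $m\leq 4n/(k+1)$.
\end{LEM}

\begin{proof}
Let $m\geq 4$. Distinct leaves $\ell,\ell'$ at distance at most $3$ satisfy $\abs{V_\ell}+\abs{V_{\ell'}}\geq k+1$. Otherwise we could move $V_\ell$ into $V_{\ell'}$, delete $\ell$ and suppress its neighbor. The only newly displayed partition would have the side $V_\ell\cup V_{\ell'}$ of size at most $k$, so we would get a smaller $k$-layout.

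Let $a$ inner vertices be adjacent to two leaves and $b$ to exactly one, so that $m=2a+b$. The inner vertices induce a subdivision of a subcubic tree with $a$ leaves and $2a-3$ edges. Hence the $b$ subdividing vertices induce at most $2a-3$ paths, and these contain a matching of size at least $(b-2a+3)/2$. So there are at least $\max(a,b/2)\geq m/4$ disjoint pairs of leaves at distance at most $3$, and $n\geq (k+1)m/4$.
\end{proof}

The following is a version of the rank-expansion of Kwon and Oum~\cite{KO14}.

\begin{LEM}\label{lem:pieces}
Let $(T,(V_\ell))$ be a $k$-layout of a graph $G$. Then $G$ has a loopless expansion $R$ whose vertex set is partitioned into sets $X_{u,e}$, one for each inner vertex $u$ of $T$ and each edge $e$ at $u$, with the following properties.
\begin{enumerate}
\item $\abs{X_{u,e}}\leq k$, and $X_{u,e}=V_\ell$ if $e$ joins $u$ to a leaf $\ell$.
\item For each inner edge $e=uw$, the edges between $X_{u,e}$ and $X_{w,e}$ form a perfect matching.
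\item Every other edge of $R$ lies in one of the sets $X_u=\bigcup_{e}X_{u,e}$.
\end{enumerate}
\end{LEM}

\begin{proof}
We use induction on the number of inner edges. If there is none, take $R=G$. Otherwise let $e=uw$ be an inner edge, with sides $P$ at $u$ and $P'$ at $w$. Split $(P,P')$. The result consists of a graph $G_1$ on $P\cup U$, a graph $G_2$ on $P'\cup U'$, and a perfect matching between $U$ and $U'$, where $\abs U\leq k$.

The vectors $a_j$ form a basis of the column space of $A(G)[P,P']$. Hence $\cutrk_{G_1}(Y)=\cutrk_G(Y)$ for all $Y\subseteq P$. So the component of $T\setminus e$ containing $u$, with $e$ added back as an edge to a leaf carrying $U$, is a $k$-layout of $G_1$. The same holds for $G_2$. Replace $G_1$ and $G_2$ by the expansions given by the induction hypothesis.
\end{proof}

\subsection{Separating the three parts of a piece.}\label{sub:star}
Let $F$ be a graph on a set $X$ and let $\pi=(X_1,X_2,X_3)$ be a tripartition of $X$. We abbreviate $q_{X_i}$ and $\beta_{X_i}$ to $q_i$ and $\beta_i$. We write $w=w_1+w_2+w_3$ according to $K^X=K^{X_1}\oplus K^{X_2}\oplus K^{X_3}$. A subspace of $K^X$ is \emph{$\pi$-singular} if $q_1,q_2,q_3$ vanish on it, and \emph{$\pi$-isotropic} if $\beta_1,\beta_2,\beta_3$ vanish on it. Define
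\begin{align*}
\sigma(F,\pi)&=\min\{\abs X-\dim N: N\text{ is a $\pi$-singular subspace of }\cL(F)\},\\
\tau(F,\pi)&=\min\{\abs X-\dim N: N\text{ is a $\pi$-isotropic subspace of }\cL(F)\}.
\end{align*}
Thus $\tau\leq\sigma$. We use $\sigma$ for pivot-minors and $\tau$ for vertex-minors.

\begin{PROP}\label{prop:half}
If $F$ has $n$ vertices, then $\sigma(F,\pi)\leq\floor{n/2}+1$ and $\tau(F,\pi)\leq\floor{n/2}$.
\end{PROP}

\begin{proof}
Let $\cL=\cL(F)$. Choose singular subspaces $I_i\subseteq K^{X_i}$ such that $I=I_1\oplus I_2\oplus I_3$ satisfies $\dim I\leq 2\dim(\cL\cap I)$ and, subject to this, $\dim I$ is maximum. The zero subspaces satisfy the condition. Let
\[
c=\dim(\cL\cap I),\qquad m_i=\abs{X_i}-\dim I_i,\qquad m=m_1+m_2+m_3.
\]
Then $c\geq(n-m)/2$, and we may assume that $m_1\geq m_2\geq m_3$. The space $\cL'=\cL\cap I^\perp=(\cL+I)^\perp$ has dimension $c+m$. For $w\in\cL'$, the component $w_i$ lies in the orthogonal space $I_i^\perp$ of $I_i$ within $K^{X_i}$, and $I_i$ has codimension $2m_i$ in $I_i^\perp$. Therefore $\cL''=\{w\in\cL':w_3\in I_3\}$ satisfies
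\begin{equation}\label{eq:room}
\dim\cL''\geq c+m-2m_3\geq c+m/3.
\end{equation}

Suppose that $m\geq 7$. Then $\cL''$ has a $3$-dimensional subspace meeting $I$ only in $0$. By Chevalley's theorem, a quadratic form in three variables over a finite field has a nontrivial zero. So there is $w\in\cL''\setminus I$ with $q_1(w)=0$. Since $w_3\in I_3$, we have $q_3(w)=0$, and then $q_2(w)=0$ because $\cL$ is singular. Thus $I_1+\langle w_1\rangle$ and $I_2+\langle w_2\rangle$ are singular. Using them in place of $I_1$ and $I_2$ increases $\dim I$ by $1$ or $2$, and increases $c$ by at least $1$. This contradicts the choice of $I$.

Hence $m\leq 6$. By Lemma~\ref{lem:graphic}, $I_i$ is contained in a singular subspace $\widehat I_i$ of $K^{X_i}$ of dimension $\abs{X_i}$, which has codimension $m_i$ in $I_i^\perp$. Let
\[
N=\{w\in\cL':w_2\in\widehat I_2,\ w_3\in\widehat I_3\}.
\]
The forms $q_2$ and $q_3$ vanish on $N$, and hence so does $q_1$. Moreover
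\[
\dim N\geq c+m_1\geq\frac{n-m}{2}+\frac m3\geq\frac n2-1.
\]
This proves the bound on $\sigma$.

For $\tau$, make the same choice among isotropic subspaces $I_i$. If $m\geq 1$, then \eqref{eq:room} gives a vector $w\in\cL''\setminus I$, and any such vector yields the same contradiction. So $m=0$, and $\cL\cap I$ is $\pi$-isotropic of dimension at least $n/2$.
\end{proof}

We now turn a $\pi$-isotropic subspace $N$ of $\cL(F)$ into an expansion of $F$. Apply Lemma~\ref{lem:graphic} to the projection of $N$ to each $K^{X_i}$, obtaining $J_i\subseteq X_i$ and $D_i$. Let $J=J_1\cup J_2\cup J_3$, and let $D$ be the block diagonal matrix with blocks $D_1,D_2,D_3$. Define
\[
\cL=\cL(F)^J,\qquad \zeta\colon\cL\to\F_2^X,\quad\zeta(x,y)=y+Dx,\qquad Z=\zeta(\cL).
\]
Since $N^J\subseteq\ker\zeta$, we have $\dim Z\leq\abs X-\dim N$. Take any basis of $Z$, indexed by a set $S$ of new vertices, and let $B$ and $C$ be as in Lemma~\ref{lem:rep}.

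For $v\in J$ let $v'$ be a new vertex, and for $v\in X\setminus J$ let $v'=v$. Put $X'_i=\{v':v\in X_i\}$ and $X'=X'_1\cup X'_2\cup X'_3$. Let $F^\circ$ be the looped graph that has adjacency matrix
\[
\begin{pmatrix}D&B\\B^{\mathsf T}&C\end{pmatrix}
\]
on $X'\cup S$, and in which each $v\in J$ is a further vertex adjacent only to $v'$. There are no edges between different sets $X'_i$, so $S$ separates the three parts. If $N$ is $\pi$-singular, we choose each $D_i$ with zero diagonal, and then $F^\circ$ has no loops.

\begin{LEM}\label{lem:star}
The looped graph $F^\circ$ is an expansion of $F$.
\end{LEM}

\begin{proof}
Let $(x,y)\in\cL(F^\circ)$. Define $x'\in\F_2^X$ by $x'_v=x_{v'}$, and let $z=x|_S$ and $y'=Dx'+Bz$. The equations at $S$ are $B^{\mathsf T}x'+Cz=0$. Subject to them, $(x',y')$ ranges over $\cL$ by Lemma~\ref{lem:rep}. For $v\in X\setminus J$ we have $(x_v,y_v)=(x'_v,y'_v)$. For $v\in J$, the equation at $v'$ is $x_v=y'_v$, and we have $y_v=x'_v$. So $(x|_X,y|_X)$ ranges over $\cL^J=\cL(F)$.
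\end{proof}

The set $S$ will be a bag. When this bag is full, we must be able to remove a vertex from it before moving towards any of the three parts. This is achieved by the choice of the basis of $Z$.

\begin{PROP}\label{prop:piece}
Let $\abs{X_i}\leq k$ for $i=1,2,3$, and let $t$ be an integer such that
\begin{enumerate}
\item[(a)] $t\geq k+1$ and $\sigma(F,\pi)\leq t+1$, or
\item[(b)] $t\geq k$ and $\tau(F,\pi)\leq t+1$.
\end{enumerate}
Then $F$ has an expansion with at most $12k+t+1$ vertices that has a tree-decomposition of width at most $t$ in which $X_1$, $X_2$ and $X_3$ are bags. In case \textup{(a)} the expansion has no loops.
\end{PROP}

\begin{proof}
Use the construction above, where $N$ attains $\sigma(F,\pi)$ in case (a) and $\tau(F,\pi)$ in case (b). Then $\abs S=\dim Z\leq t+1$. We claim that the basis of $Z$ can be chosen so that, for each $i$, the set $S_i$ of vertices of $S$ with a neighbor in $X'_i$ has size at most $t$.

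We may assume that $\dim Z=t+1$. The space $Z_i$ of vectors in $Z$ vanishing on $X_i$ has dimension at least $t+1-k\geq 1$. Choose nonzero vectors $z_i\in Z_i$. If $z_1+z_2+z_3\neq 0$, then the distinct vectors among $z_1,z_2,z_3$ are linearly independent, and any basis containing them proves the claim. In case (a) we have $\dim Z_3\geq 2$, so we can choose $z_3\neq z_1+z_2$.

In case (b), suppose that $z_3=z_1+z_2$. Then $z_1$ and $z_2$ are linearly independent. The space $N_0=\ker\zeta=\cL\cap\cL(D)$ is $\pi$-isotropic and contains $N^J$. So it has maximum dimension among the $\pi$-isotropic subspaces of $\cL$. Choose $a,b\in\cL$ with $\zeta(a)=z_1$ and $\zeta(b)=z_2$. Then $a_1\in\cL(D_1)$, $b_2\in\cL(D_2)$ and $a_3+b_3\in\cL(D_3)$. Hence every $w\in N_0$ satisfies
\[
\beta_1(w,a)=\beta_2(w,b)=\beta_3(w,a+b)=0.
\]
As $\beta_1+\beta_2+\beta_3$ vanishes on $\cL$, it follows that
\[
\beta_2(w,a)=\beta_3(w,a)=\beta_3(w,b)=\beta_1(w,b).
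\]
Call this common value $f(w)$. If $f=0$, then $N_0+\langle a\rangle$ is a larger $\pi$-isotropic subspace, a contradiction. Otherwise choose $w\in N_0$ with $f(w)=1$, and let
\[
a'=a+\beta_1(a,b)\,w,\qquad b'=b+\beta_2(a,b)\,w.
\]
Then $\beta_1(a',b')=\beta_2(a',b')=0$, and so $\beta_3(a',b')=0$. Thus $\ker f+\langle a',b'\rangle$ is $\pi$-isotropic of dimension $\dim N_0+1$, again a contradiction. This proves the claim.

Now split $(S_i,X'_i)$ in $F^\circ$ for $i=1,2,3$. The result is an expansion of $F$ with at most $\abs X+\abs J+\abs S+6k\leq 12k+t+1$ vertices. Take $S$ as a central bag. For each $i$, attach to it the $(S_i,X'_i)$-decomposition of Lemma~\ref{lem:split}, followed by a matching decomposition from $X'_i$ to $X_i$. Since $\abs{S_i}\leq t$ and $\abs{X'_i}\leq k\leq t$, this tree-decomposition has width at most $t$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main1} and~\ref{thm:main2}]
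Let $n=\abs{V(G)}$. If $n\leq 2$, take $H=G$. So let $n\geq 3$. We may assume that $k\leq n$, as otherwise we can replace $k$ by $n$. Take a $k$-layout with the least number $m$ of leaves, and let $R$ be given by Lemma~\ref{lem:pieces}.

Let $t=\floor{3k/2}\geq k+1$ for Theorem~\ref{thm:main1}, and $t=\floor{3k/2}-1\geq k$ for Theorem~\ref{thm:main2}. Each piece $R[X_u]$ has at most $3k$ vertices. By Proposition~\ref{prop:half}, with its tripartition into the sets $X_{u,e}$, it satisfies condition (a) or (b) of Proposition~\ref{prop:piece}, respectively. Replace each piece by the expansion given there. This yields an expansion $H$ of $G$, which has no loops in the first case.

For each inner edge $e=uw$, join the bags $X_{u,e}$ and $X_{w,e}$ by a matching decomposition. This combines the tree-decompositions of the pieces into one of $H$ of width at most $t$. There are $m-2$ pieces, so by Lemma~\ref{lem:few} and $k\leq n$,
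\[
\abs{V(H)}\leq(m-2)(12k+t+1)\leq\tfrac{27}{2}(k+1)(m-2)\leq 54n.
\]
Both theorems now follow from Lemma~\ref{lem:minor}, after removing any loops from $H$.
\end{proof}

\section{The bounds are best possible}\label{sec:lower}

\begin{THM}\label{thm:lower}
For every $k\geq 2$, there is a graph $G_k$ of rank-width at most $k$ such that
\begin{enumerate}
\item every graph having $G_k$ as a pivot-minor has tree-width at least $\floor{3k/2}$, and
\item every graph having $G_k$ as a vertex-minor has tree-width at least $\floor{3k/2}-1$.
\end{enumerate}
\end{THM}

\begin{THM}\label{thm:lowerlinear}
For every $k\geq 1$, there is a graph of linear rank-width at most $k$ that is not a pivot-minor of any graph of path-width at most $k$.
\end{THM}

\subsection{The invariants bound the width from below.}
For a graph $H$, identify $\cL(H)$ with $\F_2^{V(H)}$ by $(x,A(H)x)\mapsto x$. An edge inside $X$ contributes twice to $q_X$, and so
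\begin{equation}\label{eq:cutform}
q_X(x)=\sum_{uv\in E(H),\ u\in X,\ v\notin X}x_ux_v.
\end{equation}
We will use the fact that a bilinear form vanishing on a subspace of codimension $c$ has rank at most $2c$.

\begin{LEM}\label{lem:monotone}
Let $\pi=(X_1,X_2,X_3)$ be a tripartition of the vertex set of a graph~$H$.
\begin{enumerate}
\item If $S$ contains an end of every edge joining different parts, then $\cutrk_H(X_i)\leq\tau(H,\pi)\leq\sigma(H,\pi)\leq\abs S$ for each $i$.
\item Let $G$ be a vertex-minor of $H$ and let $\pi'$ be the restriction of $\pi$ to $V(G)$. Then $\tau(G,\pi')\leq\tau(H,\pi)$. If $G$ is a pivot-minor, then $\sigma(G,\pi')\leq\sigma(H,\pi)$.
\end{enumerate}
\end{LEM}

\begin{proof}
By~\eqref{eq:cutform}, the form $\beta_i$ has rank $2\cutrk_H(X_i)$ on $\cL(H)$, and $\{x:x|_S=0\}$ is $\pi$-singular. This proves (1).

For (2) we consider one operation at a time. For the deletion of $v$, intersect an optimal subspace with $\{x:x_v=0\}$ and use~\eqref{eq:cutform}; the codimension does not increase. For a pivot, \eqref{eq:pivot} says that $\cL(H\pivot uv)=\cL(H)^{\{u,v\}}$, so $\sigma$ and $\tau$ do not change. For local complementation at $v$, let $e_v$ be the unit vector at $v$, let $a=A(H)e_v$, and let $\Delta$ be the diagonal matrix with diagonal $a$. Then $A(H*v)=A(H)+aa^{\mathsf T}+\Delta$. It follows that the invertible map $(x,y)\mapsto(x+y_ve_v,\,y+\Delta x)$ sends $\cL(H)$ onto $\cL(H*v)$. This map acts on each pair $(x_u,y_u)$ separately with determinant $1$. So it preserves every $\beta_X$, and $\tau$ does not change.
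\end{proof}

\begin{LEM}\label{lem:tree}
A graph $H$ of tree-width $t$ with at least three vertices has a rank-decomposition in which $\sigma(H,\pi)\leq t+1$ for the tripartition $\pi$ displayed by each inner vertex.
\end{LEM}

\begin{proof}
Take a tree-decomposition of width $t$. For each vertex $v$, attach a new leaf $\ell_v$ with bag $\{v\}$ to a node whose bag contains $v$. By replacing nodes with trees of nodes having the same bag, make all degrees at most $3$. For an edge $uv$ of $H$, the nodes whose bags contain $u$ or $v$ form a subtree, so every bag on the path from $\ell_u$ to $\ell_v$ contains $u$ or $v$. Take the minimal subtree containing all $\ell_v$ and suppress its nodes of degree $2$. This is a rank-decomposition, and the bag at each inner vertex meets all edges joining different parts of its tripartition. Apply Lemma~\ref{lem:monotone}(1).
\end{proof}

For an ordering $<$ of the vertices, let $\pi_v=(\{u:u<v\},\{v\},\{u:u>v\})$.

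\begin{LEM}\label{lem:path}
A graph $H$ of path-width at most $t$ has an ordering in which $\sigma(H,\pi_v)\leq t$ for every vertex $v$.
\end{LEM}

\begin{proof}
Path-width equals vertex separation number~\cite{Kinnersley92}. That is, there is an ordering $v_1,\ldots,v_n$ such that for every $i$, the set $S_i$ of vertices among $v_1,\ldots,v_i$ with a neighbor among $v_{i+1},\ldots,v_n$ has size at most $t$. If $v_i$ has a later neighbor, then $S_i$ meets every edge joining different parts of $\pi_{v_i}$. Otherwise $S_{i-1}$ does, where $S_0=\emptyset$. Apply Lemma~\ref{lem:monotone}(1).
\end{proof}

\subsection{An extremal piece.}
Fix $\lambda\in\F_8\setminus\F_2$. For a graph $F$ with a tripartition $\pi$, regard the polynomials~\eqref{eq:cutform} as quadratic forms over $\F_8$, and let $Q=q_1+\lambda q_3$.

\begin{LEM}\label{lem:witt}
Suppose that an invertible linear change of variables over $\F_8$ turns $Q$ into $\xi_1\eta_1+\cdots+\xi_h\eta_h+g(\theta)$, where $\theta$ is the vector of all remaining variables and $g$ has no nontrivial zero. Then $\sigma(F,\pi)\geq\abs{V(F)}-h$.
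\end{LEM}

\begin{proof}
Let $N$ be the $\F_8$-span of a $\pi$-singular subspace. Each $q_i$ and its polar form vanish on a basis of that subspace, and so $Q$ vanishes on $N$. Let $N_0$ be the kernel of the projection of $N$ to the variables $\xi$. On $N_0$ we have $g(\theta)=0$, and hence $\theta=0$. If $(0,\eta,0)\in N_0$ and $(\xi',\eta',\theta')\in N$, then the polar form of $Q$ gives $\eta\cdot\xi'=0$. Therefore the dimensions of the kernel and the image of the projection add up to at most $h$, that is, $\dim N\leq h$.
\end{proof}

For $k\geq 1$, let $r=\lceil k/2\rceil-1$. Let $M$ be the $k\times k$ block diagonal matrix with $r$ blocks $\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$, followed by the block $(1)$ if $k$ is odd and $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ if $k$ is even. Let $F_k$ be the graph with tripartition $\pi=(X_1,X_2,X_3)$ into sets of size $k$ and adjacency matrix
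\[
\begin{pmatrix}0&I_k&M\\ I_k&0&I_k\\ M^{\mathsf T}&I_k&0\end{pmatrix},
\]
where $I_k$ is the identity matrix. Thus $F_1$ is a triangle. Since $M$ has rank $\floor{k/2}+1$,
\begin{equation}\label{eq:ranks}
\rank A(F_k)[X_i,X_j]\geq\floor{k/2}+1\qquad\text{for all }i\neq j.
\end{equation}

\begin{LEM}\label{lem:core}
We have $\sigma(F_k,\pi)\geq\floor{3k/2}+1$ and $\tau(F_k,\pi)\geq\floor{3k/2}$.
\end{LEM}

\begin{proof}
Let $a,b,c$ be the vectors of variables on $X_1,X_2,X_3$. Then
\begin{align*}
Q&=b\cdot(a+\lambda c)+(1+\lambda)\,a^{\mathsf T}Mc\\
&=(a+\lambda c)\cdot\bigl(b+(1+\lambda)Mc\bigr)+\lambda(1+\lambda)\,c^{\mathsf T}Mc.
\end{align*}
Here $c^{\mathsf T}Mc=c_1c_2+\cdots+c_{2r-1}c_{2r}+g$, where $g=c_k^2$ if $k$ is odd and $g=c_{k-1}^2+c_{k-1}c_k+c_k^2$ if $k$ is even. As $\F_8$ does not contain $\F_4$, the form $g$ has no nontrivial zero. Since $\lambda(1+\lambda)\neq 0$, Lemma~\ref{lem:witt} applies with $h=k+r$ and gives $\sigma(F_k,\pi)\geq 2k-r=\floor{3k/2}+1$.

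The same expression shows that the polar form of $Q$ has rank $2k+2\floor{k/2}$. It vanishes on the $\F_8$-span of every $\pi$-isotropic subspace, which gives the bound on $\tau$.
\end{proof}

\subsection{Forcing the piece to appear.}
A decomposition of $F_k$ need not display the tripartition $\pi$. We attach a subdivided complete bipartite graph to each part, so that every decomposition displays either a copy of $(F_k,\pi)$ or a cut of large rank.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Start with $F_k$. For $i=1,2,3$, add a set $P_i$ of $3k$ vertices. For every $p\in P_i$ and $a\in X_i$, add a vertex $s_{p,a}$ adjacent to $p$ and $a$. Let $G_k$ be the resulting graph.

For $p\in P_i$, let $W_p=\{p\}\cup\{s_{p,a}:a\in X_i\}$, and let $W_i=\bigcup_{p\in P_i}W_p$. We build a rank-decomposition by merging sets two at a time. Merge the $k$ neighbors of $p$, and then add $p$ to get $W_p$. Merge these sets to get $W_i$. Separately merge the vertices of $X_i$, and then merge $X_i$ with $W_i$. Finally join the three sets $X_i\cup W_i$ at an inner vertex. Each set $Y$ that occurs either has at most $k$ vertices, or has the property that all edges leaving $Y$ meet one set $X_i$. In both cases its cut-rank is at most $k$. So $G_k$ has rank-width at most $k$.

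Let $H$ be a graph of tree-width $t$ having $G_k$ as a vertex-minor, and let $T$ be the rank-decomposition of $H$ from Lemma~\ref{lem:tree}. For each $i$, some edge $e_i$ of $T$ has at least $k$ vertices of $P_i$ on each side. Otherwise we could direct each edge towards its side containing more than $2k$ of them. A sink would be an inner vertex with fewer than $k$ vertices of $P_i$ in each of its three parts, which is impossible.

We use two consequences of~\eqref{eq:pivot}. Let $asp$ be a path in which $s$ has degree $2$ and $p$ has degree $1$. Pivoting $as$ and deleting $a$ and $s$ has the effect that $p$ \emph{takes the place of} $a$. Pivoting $sp$ and deleting $s$ makes $p$ a leaf adjacent to $a$. No other adjacencies change.

\smallskip
\emph{Case 1: no path of $T$ contains $e_1$, $e_2$ and $e_3$.}
Then these edges lie in the three different branches at some inner vertex. This vertex displays a tripartition $\rho=(Y_1,Y_2,Y_3)$ with $\abs{Y_i\cap P_i}\geq k$. Choose distinct vertices $p_a\in Y_i\cap P_i$ for $a\in X_i$. Delete from $G_k$ everything except $F_k$ and the paths of length two from $a$ to $p_a$, and let each $p_a$ take the place of $a$. We obtain a pivot-minor of $G_k$ isomorphic to $F_k$, on which $\rho$ restricts to $\pi$. By Lemmas~\ref{lem:monotone}(2) and~\ref{lem:core},
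\[
t+1\geq\tau(H,\rho)\geq\floor{3k/2}.
\]
If $G_k$ is a pivot-minor of $H$, then also $t+1\geq\sigma(H,\rho)\geq\floor{3k/2}+1$.

\smallskip
\emph{Case 2: a path of $T$ contains $e_1$, $e_2$ and $e_3$.}
Let them occur in the order $e_h,e_j,e_i$, where $\{h,i,j\}=\{1,2,3\}$ and the edges may coincide. The sides $Y,Y'$ of $e_j$ can be named so that each of $Y\cap P_h$, $Y\cap P_j$, $Y'\cap P_j$ and $Y'\cap P_i$ has at least $k$ vertices. In $G_k$, keep $F_k$ and paths of length two with distinct far ends as follows: one from each vertex of $X_h\cup X_j$ to a vertex of $Y$, and one from each vertex of $X_i\cup X_j$ to a vertex of $Y'$, with all far ends in $P_1\cup P_2\cup P_3$.

By the two operations above, we obtain a pivot-minor $G'$ consisting of a copy of $F_k$ with one leaf attached to each vertex of $X_j$. In $G'$, the copies of $X_h$ and $X_j$ lie in $Y$, while the copy of $X_i$ and the $k$ attached leaves lie in $Y'$. The matrix of this cut is
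\[
\begin{pmatrix}A(F_k)[X_h,X_i]&0\\ A(F_k)[X_j,X_i]&I_k\end{pmatrix},
\]
which has rank at least $\floor{3k/2}+1$ by~\eqref{eq:ranks}. An inner end of $e_j$ displays a tripartition $\rho$ having $Y$ or $Y'$ as a part. By Lemma~\ref{lem:monotone}, $t+1\geq\tau(H,\rho)\geq\floor{3k/2}+1$.

\smallskip
In both cases, (1) and (2) hold.
\end{proof}

For path-width we adapt the usual three-branch argument for trees~\cite{EST94}.

\begin{proof}[Proof of Theorem~\ref{thm:lowerlinear}]
We define connected graphs $\Gamma_k$, each with a root. Let $\Gamma_1$ be a triangle with one leaf attached, the leaf being the root. To obtain $\Gamma_{k+1}$, take three copies of $\Gamma_k$, add a vertex $c$ adjacent to their three roots, and add a new root adjacent only to $c$.

Listing the two vertices of degree $2$ first and the root last shows that $\Gamma_1$ has linear rank-width $1$. The linear rank-width of a disjoint union is the maximum over its components, and adding the vertex $c$ increases it by at most $1$. So $\Gamma_k$ has linear rank-width at most $k$.

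We claim that for every ordering of $V(\Gamma_k)$, there are a vertex $v$ and an induced subgraph $F$ avoiding the root, whose components are a triangle with middle vertex $v$, and $k-1$ edges each having one end before $v$ and one end after $v$. This is clear for $k=1$. In $\Gamma_{k+1}$, apply the claim to the three copies of $\Gamma_k$, obtaining vertices $v_1<v_2<v_3$. There is a path from $v_1$ to $v_3$ avoiding the copy that contains $v_2$, and its only neighbor in that copy is the root of the copy. Some edge of this path has one end before $v_2$ and one after. Adding this edge to the subgraph found for $v_2$ proves the claim.

Consider $F$ with the restriction of $\pi_v$. By the computation for $F_1$ in Lemma~\ref{lem:core}, the triangle contributes $\xi_1\eta_1+\lambda(1+\lambda)\theta^2$ to $Q$. Each of the other edges $uw$ contributes $(1+\lambda)x_ux_w$. So Lemma~\ref{lem:witt} gives $\sigma\geq(2k+1)-k=k+1$. If $\Gamma_k$ is a pivot-minor of $H$, then by Lemma~\ref{lem:monotone}(2), every ordering of $V(H)$ has a vertex $v$ with $\sigma(H,\pi_v)\geq k+1$. By Lemma~\ref{lem:path}, $H$ has path-width at least $k+1$.
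\end{proof}

\section{Graphs with rank-width at most $2$ or linear rank-width at most $k$}\label{sec:char}

For $k=2$, the bound in Theorem~\ref{thm:main2} equals $k$, and this gives a characterization.

\begin{THM}\label{thm:rw2}
For a graph $G$, the following are equivalent:
\begin{enumerate}
\item $G$ has rank-width at most $2$.
\item $G$ is a vertex-minor of a graph of tree-width at most $2$.
\end{enumerate}
\end{THM}

\begin{proof}
Theorem~\ref{thm:main2} shows that (1) implies (2). Conversely, a graph of tree-width at most $2$ has no $K_4$ minor, and so it has branch-width at most $2$~\cite{RS91}. A graph of branch-width $b$ has rank-width at most $\max(b,1)$~\cite{Oum08}, and taking vertex-minors does not increase rank-width~\cite{Oum05}.
\end{proof}

For linear rank-width, the corresponding statement holds for all values.

\begin{THM}\label{thm:lrw}
For a graph $G$ and an integer $k\geq 0$, the following are equivalent:
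\begin{enumerate}
\item $G$ has linear rank-width at most $k$.
\item $G$ is a vertex-minor of a graph of path-width at most $k$.
\end{enumerate}
\end{THM}

\begin{proof}
That (2) implies (1) is known, because linear rank-width is at most path-width~\cite{AK15}. It also follows from Lemmas~\ref{lem:path} and~\ref{lem:monotone}.

Assume (1), and let $v_1,\ldots,v_n$ be an ordering that witnesses it. If $k=0$ or $n\leq 2$, then $G$ itself has path-width at most $k$. Otherwise take a path $u_2\cdots u_{n-1}$, attach the leaf $v_i$ to $u_i$, and attach $v_1$ to $u_2$ and $v_n$ to $u_{n-1}$. This is a $k$-layout. Let $R$ be given by Lemma~\ref{lem:pieces}. Each piece $F=R[X_{u_i}]$ has a tripartition $\pi=(X_1,\{v\},X_3)$, where $v=v_i$, the set $X_1$ belongs to the edge towards $v_1$, and $X_3$ belongs to the edge towards $v_n$.

It suffices to find, for each piece, an expansion with an $(X_1,X_3)$-decomposition of width at most $k$. We can then concatenate these decompositions, with matching decompositions between them, and apply Lemma~\ref{lem:minor}.

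Since $F$ has at most $2k+1$ vertices, Proposition~\ref{prop:half} gives $\tau(F,\pi)\leq k$. Construct $F^\circ$ as in Subsection~\ref{sub:star} from a subspace $N$ attaining $\tau(F,\pi)$, so that $\abs S\leq k$. The projection of $N$ to $K^{\{v\}}$ has dimension at most $1$, and we distinguish two cases.

If the projection is contained in $\langle(1,0)\rangle$ or $\langle(1,1)\rangle$, we take $J_2=\emptyset$, with $D_2=(0)$ or $D_2=(1)$ respectively. Then every other vertex adjacent to $v$ in $F^\circ$ lies in $S$.

Otherwise the projection is $\langle(0,1)\rangle$, and we take $J_2=\{v\}$ and $D_2=(0)$. The $v$-coordinate of $\zeta$ is then the coordinate $x_v$ of $\cL(F)$, which is not identically zero. So we can choose the basis of $Z$ with exactly one vector that is nonzero at $v$; let $s\in S$ be its index. Now $v'$ has no loop, and its neighbors are $v$ and $s$. The equation at $v'$ says that $x_v=x_s$. The equation at $s$ says that
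\[
y_v=x_{v'}=\sum_{u\neq v'}A(F^\circ)_{s,u}\,x_u.
\]
Hence deleting $v$ and $v'$, and renaming $s$ as $v$, gives another expansion of $F$. We use it in place of $F^\circ$, so that $v\in S$.

In either case, split $(X'_1,S)$ and $(S,X'_3)$. Concatenate a matching decomposition from $X_1$ to $X'_1$, the $(X'_1,S)$-decomposition of Lemma~\ref{lem:split}, the bag $S\cup\{v\}$, the $(S,X'_3)$-decomposition of Lemma~\ref{lem:split}, and a matching decomposition from $X'_3$ to $X_3$. This is an $(X_1,X_3)$-decomposition of width at most $k$.
\end{proof}

\end{document}
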